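# Cosmic Censorship in AdS/CFT with a Relevant Deformation

Claude

*Autonomous unpublished manuscript*

**Abstract**

Hertog, Horowitz and Maeda (HHM) suggested that five-dimensional $\mathcal N=8$ supergravity admits initial data which collapse to a singularity but are too light to form a black hole that hides it. Hubeny, Liu, Rangamani and Shenker (HLRS) searched for such data and found none, leaving the question open. We settle it in spherical symmetry. With a finite radial cut-off, no such data exist. Without a cut-off, and with a constant source $\alpha\ge0$ for the dimension two operator, they exist if and only if $\alpha>\sqrt3/2$. This is also the value at which a probe D3-brane becomes unstable. Above it we prove that an open set of smooth spherical data violates weak cosmic censorship: either a regular exterior fails to exist for all boundary time, or the curvature visible from the boundary is unbounded. The proof does not assume that black holes settle down.

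## 1. Introduction

Weak cosmic censorship asserts that generic collapse hides its regions of unbounded curvature behind an event horizon [1]. A counterexample in AdS/CFT would be especially useful, since the dual gauge theory could then be used to study the singular region.

HHM [2] proposed an energetic route to such an example. One arranges for a trapped surface of known size to form, and then shows that no black hole of that size is light enough to be the end state. They applied this idea to a scalar of 5D $\mathcal N=8$ supergravity which saturates the Breitenlohner-Freedman bound. HLRS [3] improved the estimate of the singular region and compared energies with and without a cut-off. The black hole was always allowed, though in one regime a 10% larger singular region would have excluded it. They also argued that the most promising data belong to a theory in which D3-branes run off to the boundary. Simulations found only black holes [4,5].

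Later work has treated this test as the AdS Penrose inequality. Folkestad [6] found violations for potentials chosen by hand, and none for the string potentials he sampled. Engelhardt and Nally [7] proved the spherical inequality in four dimensions from a superpotential, for unsourced boundary conditions. They found violations in some vacua with broken supersymmetry, and with modified boundary conditions. For a quadratic potential with Robin conditions, Hao and Yu [8] showed that a static black hole minimizes the mass at fixed area. On the dynamical side, Dafermos [9] excluded first singularities away from the center in the untrapped region, for potentials bounded below. Modified boundary conditions can produce a Big Crunch [10], and several other models show numerically growing curvature outside a horizon [11]. We know of no earlier proof of a violation in the HHM model.

In this paper we keep the HHM potential and impose Dirichlet conditions with a time-independent source. Section 2 reviews the set-up. In Section 3 we show that the HHM criterion is never met at finite cut-off. In Section 4 we remove the cut-off, find the exact threshold for the criterion, and prove that censorship fails above it. Section 5 contains some discussion, and the longer calculations are in the Appendices.

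## 2. Review of HHM

### 2.1. The mass criterion

The Lagrangian, in AdS units, is

$$\tfrac12R-\tfrac12(\nabla\phi)^2-V,\qquad V=-2e^{2\phi/\sqrt3}-4e^{-\phi/\sqrt3}. \tag{2.1}$$

All solutions will be spherically symmetric, with area radius $r$ and $f=|\nabla r|^2$. We write $x=\phi/\sqrt3$, $X=e^x$, and

$$\lambda=r^2(X^2-X^{-1}),\qquad G=2+\tfrac43r^2(X^2+2X^{-1}),\qquad W=\tfrac13(2X+X^{-2}). \tag{2.2}$$

Here $W$ is the superpotential: $G=2+r^2(4W^2-W_x^2)$, where a subscript $x$ denotes a derivative. Also $G_x=\frac83\lambda$.

A *slice* is a hypersurface, made of time-symmetric or ingoing null pieces, along which $r$ increases out to the boundary. The constraint takes the same form on both kinds of piece:

$$\frac{d\Phi}{dr}=NrG,\qquad \Phi=r^2Nf,\qquad N=\exp\Big(-\int_r^\infty w^2\frac{dr}{r}\Big),\qquad w=r\frac{dx}{dr}. \tag{2.3}$$

With a cut-off, the upper limit is the cut-off radius $R_1$. Thus $f$ is determined by its value at the inner sphere and by the *profile* $x(r)$, which we allow to be locally $H^1$.

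A static black hole, $ds^2=-N^2f\,dt^2+dr^2/f+r^2d\Omega_3^2$, with horizon radius $r_h$ obeys

$$\Phi=\int_{r_h}^rNGr\,dr,\qquad \Phi w=-\frac43\int_{r_h}^rN\lambda r\,dr. \tag{2.4}$$

Since $G-\frac43\lambda>0$ and $G+\frac83\lambda>0$, these equations imply

$$-1<w<\tfrac12. \tag{2.5}$$

Given $r_h$ and $x(r_h)$, (2.4) can be solved near the horizon by contraction. The solution is smooth up to the horizon, and by (2.5) it continues to all $r$.

Suppose time-symmetric data without minimal spheres evolve to contain a trapped sphere of radius $r_s$. Follow the ingoing light ray through this sphere back to the initial surface or to the boundary. By Raychaudhuri's equation $r$ increases as we do so, and we obtain a slice with $f(r_s)\le0$. An event horizon that hides the sphere must, by the area theorem, have radius at least $r_s$ at all later times.

We say that the data meet the **HHM criterion** if, for some such $r_s$, their conserved energy is below that of every static black hole with $r_h\ge r_s$ and the same boundary condition. Black holes with scalar hair are included.

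### 2.2. Boundary conditions and energy

Without a cut-off, $\phi\simeq(\alpha\ln r+\beta)/r^2$. We hold the source $\alpha\ge0$ fixed and set

$$\kappa=\sqrt3\,\alpha,\qquad \nu=1-\tfrac23\kappa .$$

Thus $\nu<0$ exactly when $\alpha>\sqrt3/2$. A profile *has source $\alpha$* if $\int^\infty(r\,d\lambda/dr-\kappa)^2\,dr/r<\infty$. For a spacetime we require, along the ingoing ray leaving the boundary at time $v$,

$$\lambda=\kappa\ln r+\gamma(v)+O(r^{-1/2}). \tag{2.6}$$

This should hold locally uniformly in $v$, together with its first derivatives in $v$ and $\ln r$.

Define

$$S=rW+\frac Ur,\qquad U=\frac1{2X}+\frac\nu6(X^2-X^{-1}), \tag{2.7}$$

and

$$\begin{aligned}E&=\lim_{r\to\infty}\Big[r^2(S^2-f)+\tfrac19\kappa^2\ln r\Big]\\&=\tfrac14+\lim_{r\to\infty}\Big[r^2(1+r^2-f)+\tfrac29\lambda^2-\tfrac29\kappa\lambda+\tfrac19\kappa^2\ln r\Big].\end{aligned} \tag{2.8}$$

Up to normalization and an $\alpha$-dependent constant, this is the usual renormalized energy [12]. We check its conservation in Appendix B.2. At $\alpha=0$, $3\pi^2(E-\frac14)$ is the CFT energy used in [3].

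## 3. AdS/CFT with a cut-off

Fix $\phi$ at $r=R_1$. The conserved mass is then $3\pi^2R_1^2\,(1+R_1^2-f(R_1))$.

**Theorem 1.** *For every slice with $f(r_s)\le0$ and $r_s<R_1$, there is a static black hole with $r_s\le r_h<R_1$, the same $\phi(R_1)$, and no greater mass. Hence the HHM criterion is never met at finite cut-off.*

*Proof.* Raising $f(r_s)$ to zero lowers the mass, so we must maximize $\int_{r_s}^{R_1}NGr\,dr$ over profiles. Integrating $2|w|\le2+\frac12w^2$ inward from $R_1$ gives $Ne^{2|x|}\le CN^{1/2}$. The integrand is therefore at most $CN^{1/2}\le C$.

Take a maximizing sequence $x_j$. The functions $N_j$ are monotone, so a subsequence converges pointwise. Let $r_h$ be the infimum of the radii where the limit is positive. Inside $r_h$ the integrand tends to zero, so $r_h<R_1$. Outside $r_h$ the $x_j$ are locally bounded in $H^1$. A further subsequence converges weakly and locally uniformly to a profile $x$ on $(r_h,R_1]$, for which $N\ge\lim N_j$. By dominated convergence, $\int_{r_h}^{R_1}NGr\,dr$ is at least the supremum.

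No profile on $(r_h,R_1]$ can exceed the supremum, since we may hold it constant inside $r_h+\epsilon$ and let $\epsilon\to0$. So $x$ is a maximizer. Vary it by a smooth function $\theta$ which is constant near $r_h$ and zero near $R_1$. With $\Phi=\int_{r_h}^rNGr\,dr$, stationarity reads

$$\int_{r_h}^{R_1}\Big(\tfrac83Nr\lambda\,\theta-2\Phi w\,\frac{d\theta}{dr}\Big)dr=0 .$$

This is (2.4). By (2.5), $x$ and $\ln N$ are Lipschitz up to $r_h$, and (2.4) then makes them smooth. ∎

So no refinement of the estimate of $r_s$ could have closed the 10% gap found in [3].

## 4. AdS/CFT without a cut-off

### 4.1. An energy identity

For any function $S(r,x)$, the constraint (2.3) gives

$$\frac{d}{dr}\big[r^2N(S^2-f)\big]=Nr\big[(Sw+S_x)^2+\mathcal D\big],\qquad \mathcal D=2S(S+r\partial_rS)-S_x^2-G. \tag{4.1}$$

This is the radial form of the superpotential argument for positive energy [13]; similar identities appear in [7,8]. The choice $S^2=1+r^2W^2$ has $\mathcal D=r^2W_x^2/S^2\ge0$. Therefore

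$$f\le1+r^2W^2 \tag{4.2}$$

on any slice that starts at a regular center or at a sphere with $f\le0$.

From now on $S$ is the function (2.7). Its second term is a curvature correction of the kind used in the Hamilton-Jacobi approach to holography [14]. It satisfies $4WU-2W_xU_x=2$, which gives exactly $\mathcal D=-U_x^2/r^2$. Setting

$$\eta=Sw+S_x,\qquad \mathcal M(r)=r^2N(S^2-f)+\tfrac19\kappa^2\ln r,$$

we obtain

$$\frac{d\mathcal M}{dr}=Nr\eta^2+\frac1r\Big(\frac{\kappa^2}9-NU_x^2\Big). \tag{4.3}$$

At $x=0$ we have $U_x=-\kappa/3$. For a profile with source $\alpha$ the right side is integrable, and $\mathcal M\to E$. The following lemma, proved in Appendix A.1, controls the region where the field is bounded.

**Lemma.** *Fix $\alpha$ and $x_1$. There are constants $R_*\ge1$ and $C$ with the following properties. Let a profile with source $\alpha$ obey $|x|\le x_1$ for $r\ge R$, where $R\ge R_*$, and put $I=\int_R^\infty Nr\eta^2dr$.*

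*(i) For $r\ge R$, $\ |NW-1|\le C(r^{-2}+I^{1/2}r^{-2}+Ir^{-4})$.*

*(ii) $E\ge\mathcal M(R)+\frac12I-C$.*

*(iii) Along a sequence with $R$, $I$ and $|E|$ bounded, $N\ge\frac12$ outside a fixed radius. If in that region the profiles converge weakly in $H^1_{\rm loc}$ to a profile with $f\ge\limsup f_j$, then the limit has source $\alpha$ and energy at most $\liminf E_j$.*

Now consider a profile with $x\ge0$ and $f(r_0)=0$. Let $R$ be the smallest radius, not less than $\max(R_*,r_0)$, beyond which $X\le2$.

Between $r_0$ and $R$ use (4.1) with the function $S_0$ obtained by putting $\nu=0$ in (2.7). It has $S_0\ge\frac23rX$ and $\mathcal D=-1/(4r^2X^2)\ge-1/(4r^2)$. At $R$ we have $R^2(S^2-S_0^2)=\frac13\nu W\lambda+O(1)$. Since $N$ is increasing, part (ii) of the Lemma gives, for either sign of $\nu$,

$$E\ge\tfrac49\,r^4NX^2\Big|_{r_0}+N\Big(\tfrac13\nu W\lambda-\tfrac14\ln\frac R{r_0}\Big)\Big|_R+\tfrac19\kappa^2\ln R+\tfrac12I-C. \tag{4.4}$$

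### 4.2. Weak sources

**Theorem 2.** *Let $0\le\alpha\le\sqrt3/2$. For every slice with source $\alpha$ and $f(r_s)\le0$, there is a static black hole with $r_h\ge r_s$, source $\alpha$, and no greater energy. Hence the HHM criterion is never met.*

*Proof.* We minimize $E$ with $f(r_s)=0$. Replacing $x$ by $|x|$ preserves $N$ and does not decrease $G$. It changes the $\lambda$ terms in (2.8) by $o(1)$, since for $\kappa>0$ the field is positive at large $r$. We may therefore assume $x\ge0$. We claim that

$$E\ge\tfrac14I+c\ln R-C,\qquad c>0. \tag{4.5}$$

Fix a small $\epsilon$. If $R$ is bounded, or if $I\ge\epsilon R^4$, the claim is immediate from (4.4). Otherwise $X(R)=2$, so $W=\frac{17}{12}$ and $\lambda=\frac72R^2$ there, and part (i) of the Lemma gives $\frac35\le N(R)\le\frac45$. For $\nu>0$ the term containing $\nu$ then grows like $R^2$. For $\nu=0$ we have $\kappa^2/9=\frac14$, and the logarithms add up to at least $\frac1{20}\ln R-C$. This proves (4.5).

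Along a minimizing sequence, $R$, $I$ and $|E|$ are thus bounded. The compactness argument of Section 3 produces a limit profile on some $(r_h,\infty)$, with $r_h\ge r_s$ and $f\ge\limsup f_j$. By part (iii) it has source $\alpha$, and by the freezing argument of Section 3 it is a minimizer. A variation that vanishes at large $r$ changes $E$ by minus the change of $\Phi$ there. So the minimizer again solves (2.4). ∎

By (4.2), the same estimate started at $r_0=1$ bounds the energy below for all slices with a regular center, when $0\le\alpha\le\sqrt3/2$.

### 4.3. Strong sources

As in [2], we take time-symmetric data on $\mathbb R^4$ with a homogeneous core, $\phi=\phi_0$ for $r\le R_0$. Define $\ell^2=\lambda(R_0)$, and take $\phi_0$ large enough that $\ell>R_0$. Outside the core we choose

$$\lambda=\ell^2\quad(R_0\le r\le\ell),\qquad \lambda=\ell^2+\kappa\ln(r/\ell)\quad(r\ge\ell). \tag{4.6}$$

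The middle region is the Coulomb branch profile of a disc of D3-branes with radius $\ell$ [15]. By (2.3), $f>0$ everywhere, so the data contain no trapped or minimal spheres. The two corners can be rounded, and subleading terms in the distant tail adjusted, at arbitrarily small cost in energy.

**Theorem 3.** *Let $\alpha>\sqrt3/2$.*

*(i) As $\phi_0\to\infty$ at fixed $R_0$, the energy of (4.6) is*

$$E=-\tfrac13|\nu|\,\ell^2+\tfrac16R_0^3\,\ell+O(\ln\ell)\ \longrightarrow\ -\infty. \tag{4.7}$$

*(ii) For large $\phi_0$ these data evolve to contain a trapped sphere of radius greater than $c_0R_0$, where $c_0>0$ is an absolute constant.*

*(iii) For each $r_s>0$ there is a finite $E_*(\alpha,r_s)$ such that every static black hole with source $\alpha$ and $r_h\ge r_s$ has energy at least $E_*$.*

*Hence the HHM criterion is met for every $R_0$, once $\phi_0$ is large enough.*

The three parts are proved in Appendices A.2, B.1 and A.3 respectively.

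Part (iii) has a simple heuristic explanation. By (4.4), a horizon of radius $r_h$ at the bottom of a large Coulomb branch profile has energy roughly $\frac23r_h^3\ell-\frac13|\nu|\ell^2$. This is unbounded below. A static solution, however, must sit at the stationary point $\ell=r_h^3/|\nu|$, where the energy is positive. The data (4.6) start on the far side of this barrier.

### 4.4. The fate of the singularity

The HHM argument assumes that a black hole eventually becomes static. We now remove this assumption.

Call a solution *cloaked* if, for all boundary times $v\ge v_0$, it has an event horizon $r=r_H(v)>0$, is smooth on $r\ge r_H(v)$, and obeys (2.6).

**Theorem 4.** *Let $\alpha\ge0$. Suppose a cloaked solution of energy $E$ has $\phi$ bounded on $r\ge r_H(v)$, $v\ge v_0$. Then $r_H$ increases to a finite limit, and there is a static black hole with this radius, source $\alpha$, and energy at most $E$.*

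The proof is in Appendix B.3. The field equations give $R_{ab}=\partial_a\phi\,\partial_b\phi+\frac23Vg_{ab}$, and hence

$$R_{ab}R^{ab}=\big((\nabla\phi)^2+\tfrac23V\big)^2+\tfrac{16}9V^2 .$$

Since $|V|\to\infty$ as $\phi\to\pm\infty$, a bound on this invariant is a bound on $\phi$. Combining Theorems 3 and 4 gives our main result.

**Corollary.** *Let $\alpha>\sqrt3/2$. Take smooth spherical data with energy $E<E_*(\alpha,r_s)$ which evolve to contain a trapped sphere of radius greater than $r_s$. The smoothed data (4.6) with large $\phi_0$ are examples. Then any spherical evolution of these data either is not cloaked, or has $R_{ab}R^{ab}$ unbounded in the region visible from the boundary.*

For the data (4.6) the trapped sphere forms in the domain of dependence of a compact region, so it persists under small perturbations. The energy condition is a strict inequality. The hypotheses therefore hold on an open set of spherical data, which need not be time-symmetric.

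### 4.5. Field theory perspective

The source adds a traceless mass term for the six adjoint scalars, and this competes with their conformal mass on $S^3$. HLRS computed the resulting potential for a probe D3-brane. Their uplift is written in terms of a function which they take to be $e^{\phi/2\sqrt3}$. For the potential (2.1), the truncation ansatz of [16] requires $e^{\phi/\sqrt3}$. With this normalization their calculation gives

$$V_{\rm probe}\propto r^2\Big[1-\frac\alpha{\sqrt3}\,(3\sin^2\xi-1)\Big],$$

where $\xi$ is a latitude on $S^5$. For $\alpha\ge0$ the minimum is $\nu r^2$, at $\xi=\pi/2$. The probe is thus unstable for $\alpha>\sqrt3/2$, rather than the value $2\sqrt3$ quoted in [3].

Our proofs do not use the probe. They show that its instability is already present in the nonlinear 5D theory, at exactly the same coupling.

## 5. Discussion

For $\alpha\ge0$ and spherical data, the HHM mechanism works precisely when the deformed gauge theory has a tachyonic direction and the cut-off is removed. Theorem 1 explains why the cut-off calculations of [3] and the cut-off simulations of [5] always allowed a black hole. There is no conflict with the holographic derivation of the Penrose inequality [17]. That derivation needs a microcanonical ensemble, and here the energy is unbounded below.

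The Corollary excludes every cloaked evolution with bounded curvature, and so needs no existence theorem. We have not proved well-posedness with the boundary condition (2.6), nor determined whether censorship fails at finite or infinite boundary time. The probe picture suggests that the disc of branes grows exponentially, so that the curvature diverges only at late times, but this is a conjecture. We have also not treated negative $\alpha$, non-spherical data, or the AdS$_3$ example of [3].

## Appendix A. Masses of various configurations

### A.1. The asymptotic region

We prove the Lemma. Let $w_0=-W_x/W$, so that $|w_0|\le2$. Direct differentiation gives

$$\begin{gathered}r\frac{d(NW)}{dr}=NWw\,(w-w_0),\qquad r\frac{d\lambda}{dr}=3r^2XW(w-w_0),\\ \eta=S(w-w_0)+\frac{Uw_0+U_x}{r}.\end{gathered} \tag{A.1}$$

Choose $R_*$ so that $S\ge r/2$ for $r\ge R_*$ and $|x|\le x_1$. Then $|w-w_0|\le2|\eta|/r+C/r^2$. Integrating the first equation in (A.1) and using Cauchy-Schwarz gives

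$$|NW-1|\le C\int_r^\infty N\Big(\frac{|\eta|}{r^2}+\frac{\eta^2}{r^3}+\frac1{r^3}\Big)dr\le C\big(I^{1/2}r^{-2}+Ir^{-4}+r^{-2}\big),$$

which is (i).

It follows that $N\ge c>0$ for $r\ge\hat R=C_1(R+I^{1/4})$, if $C_1$ is a large constant. The second equation in (A.1) gives $|d\lambda/dr|\le C(|\eta|+1/r)$. By Cauchy-Schwarz again,

$$|\lambda|\le C\hat R^2\big(1+\ln(r/\hat R)\big)\qquad(r\ge\hat R). \tag{A.2}$$

Since $|x|\le|\lambda|/r^2$, we get $\int_R^\infty|x|\,dr/r\le C+C\ln(1+I)$. The last term of (4.3) is at least $-C|x|/r$, because $N\le1$. Hence $E-\mathcal M(R)\ge I-C-C\ln(1+I)$, which implies (ii).

For (iii), the radius $\hat R$ is bounded. So $x=O(r^{-2}\ln r)$ and $N=1+O(r^{-2})$, uniformly along the sequence. Then (4.3) gives, uniformly,

$$r^2(S^2-f_j)+\tfrac19\kappa^2\ln r\le E_j+O(r^{-2}\ln r).$$

This inequality passes to the limit, as do the bounds on $x$ and on $\int r\eta^2dr$. For such a profile, (A.1) shows that

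$$3r\eta=(r\,d\lambda/dr-\kappa)(1+o(1))+O(r^{-2}\ln r).$$

So the limit has source $\alpha$, and its energy is at most $\liminf E_j$. ∎

### A.2. The Coulomb branch data

For $r\ge\ell$ the profile (4.6) has $x=O(\lambda/r^2)$, and (A.1) gives $w-w_0=\kappa/(3r^2XW)$. Hence $w$ and $r\eta$ are both $O(x+r^{-2})$. The integral of (4.3) over $r\ge\ell$ is therefore $O(1)$, and $n=NW|_{r=\ell}=1+O(\ell^{-2})$.

For $R_0\le r\le\ell$ we have $w=w_0$. Thus $NW=n$ is constant, and $d(r^2/X)/dr=2r/W$. Using (4.1) with $rW$ in place of $S$, for which $\mathcal D=-2$, we find that

$$J=r^2N(r^2W^2-f)+n\,r^2/X$$

is constant in this region. In the core, $f=1+r^2(W^2-\frac14W_x^2)$. Evaluating $J$ at $R_0$, where $X=\ell/R_0+O(\ell^{-2})$, gives $J=\frac16R_0^3\ell+o(1)$.

Finally, $2r^2U=r^2/X+\frac13\nu\lambda$, so

$$\mathcal M(\ell)=J+\tfrac13n\nu\ell^2+O(\ln\ell).$$

This proves (4.7).

### A.3. Scalar hair black holes

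We prove Theorem 3(iii). Introduce a coordinate $\zeta$ by $d\zeta=2Nr\,dr$, with $\zeta=0$ at the horizon. In this subsection a prime is $d/d\zeta$, and a subscript $0$ on $a,b,\lambda,\delta,\sigma,h$ denotes the horizon value. Set

$$a=r^2X^2,\qquad b=r^2/X,\qquad \Delta=r^2N\Phi .$$

Then $\lambda=a-b$ and $ab^2=r^6$, and

$$\frac{\Delta a'}a=\Phi(1+w),\qquad \frac{\Delta b'}b=\Phi\big(1-\tfrac12w\big),\qquad \Delta'=\Phi\big(1+\tfrac12w^2\big)+\tfrac12r^2NG .$$

The static equations (2.4), together with the definition of $N$, become

$$\begin{gathered}\Big(\frac{\Delta a'}a\Big)'=1+2b,\qquad \Big(\frac{\Delta b'}b\Big)'=1+a+b,\\ \Delta''=2+2a+4b,\qquad \frac{a''}a+\frac{2b''}b=0 .\end{gathered} \tag{A.3}$$

In particular $a',b'>0$. Define

$$\delta=\lambda',\qquad \sigma=a+\tfrac12b,\qquad k=a''/a,$$

so that $\delta'=\sigma k$ and $b''=-\frac12kb$. Multiplying the first equation of (A.3) by $a$ and differentiating gives

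$$(\Delta^2k)'=-2\Delta\delta. \tag{A.4}$$

At the horizon, with $q=\Delta'(0)=\frac12r^2NG|_{r_h}$,

$$qa_0'=a_0(1+2b_0),\qquad qb_0'=b_0(1+a_0+b_0),\qquad q\delta_0=\lambda_0(1+b_0). \tag{A.5}$$

At infinity the source condition gives $x=O(r^{-2}\ln r)$. Then (2.4) gives $w=O(r^{-2}\ln r)$ and $(r\partial_r)^2(r^2x)=O(r^{-2}\ln^2r)$. Consequently

$$a',b'\to1,\qquad \zeta\delta\to\tfrac12\kappa,\qquad \zeta^2\delta'\to-\tfrac12\kappa,\qquad \Delta/\zeta^3\to1. \tag{A.6}$$

**Monotonicity.** We first show that $\lambda_0>0$ and that $\delta>0$ everywhere. If $\lambda_0=0$, then $\delta_0=0$, and (A.4) forces $\delta\equiv0$, contrary to $\kappa>0$. Otherwise $\delta_0$ has the sign of $\lambda_0$.

Suppose $\delta$ has a first zero, so that $a'=b'$ there. Subtract the first two equations of (A.3), and use $\int_0^\zeta\lambda=\Delta(b'/b-a'/a)$ and $f=\Phi^2/\Delta$. At this zero we get

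$$\Delta\delta'=\lambda(1+b)-b'\!\int_0^\zeta\!\lambda\,d\zeta=\lambda\Big(1+b-\frac{bf}{r^2W^2}\Big).$$

If $\lambda_0>0$, then $\lambda>0$ and $b<r^2W^2$ at this point. The last expression is positive by (4.2), which is impossible at a first zero.

If $\lambda_0<0$, then (A.4) makes $b$ concave up to this point, so $b'\zeta\le b$. Also $|\int_0^\zeta\lambda|\le|\lambda|\zeta$. The middle expression is then at most $\lambda<0$, which is again impossible.

So $\delta$ never changes sign, and $\kappa>0$ makes it positive. It follows that $k<0$, that $\delta$ decreases, that $a$ is concave and that $b$ is convex. Since $\lambda>0$, (2.4) shows that $X$ decreases to 1. From $0<b''\le-\frac13\delta'$ and (A.6) we get

$$1-\tfrac13\delta\le b'\le1\le a',\qquad \sigma'\ge\tfrac32 .$$

Then (A.5) gives

$$a_0b_0\le q\le a_0(1+2b_0),\qquad \delta_0\le1+1/b_0. \tag{A.7}$$

**A Wronskian.** For a constant $h_0\ge0$, put $h=h_0+2\zeta$ and $Q=\Delta k+h\delta$. By (A.3), (A.4) and (A.6),

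$$Q'=k\,(h\sigma-\Delta'),\qquad Q(0)=h_0\delta_0,\qquad Q(\infty)=\tfrac23\kappa, \tag{A.8}$$

$$(h\sigma-\Delta')'=h\sigma'-3b-2\ge\tfrac32h_0-3b_0-2. \tag{A.9}$$

We use this twice. First take $h_0=2+2b_0$. By (A.7) and (A.9), $h\sigma\ge\Delta'$. Hence $Q\le K$, where $K=(2+2b_0)\delta_0$, and

$$(\Delta\delta)'=\sigma Q-(h\sigma-\Delta')\delta\le K\sigma .$$

Now $\int_0^\zeta\sigma\le\frac32a\zeta$. Also $\Delta\ge\frac13a\zeta^2$, because $\Delta''\ge2a$ and $a$ is concave and positive. Therefore

$$\delta\le\min(\delta_0,\,5K/\zeta). \tag{A.10}$$

**The lower bound.** Suppose there were a sequence of black holes with $r_h\ge r_s$ and $E\to-\infty$.

Their horizon values of $X$ tend to infinity. Otherwise $x$ would be uniformly bounded along a subsequence, and part (ii) of the Lemma at $R=\max(R_*,r_h)$, together with (4.2), would bound $E$ below. So $a_0/b_0\to\infty$. Since $a_0b_0^2\ge r_s^6$, we also have $a_0\to\infty$ and $1/b_0\le r_s^{-3}a_0^{1/2}$. By (A.7) and (A.10),

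$$\frac1{a_0}\int_0^{a_0}\delta\,d\zeta\le\frac K{a_0}\Big(1+5\ln\frac{a_0}{2+2b_0}\Big)\to0,\qquad \frac K{a_0}\to0. \tag{A.11}$$

Now use the Wronskian with $h_0=q/\sigma_0$. Then $Q(0)\le1+b_0$, and (A.9) gives $h\sigma-\Delta'\ge-(3b_0+2)\zeta$. Since $\sigma\ge a_0+\zeta$, an integration by parts gives

$$\int_0^\infty\zeta|k|\,d\zeta\le\int_0^\infty\frac{a_0\,\delta}{(a_0+\zeta)^2}\,d\zeta\le\frac1{a_0}\int_0^{a_0}\delta\,d\zeta+\delta(a_0)\to0 .$$

Thus (A.8) yields $\frac23\kappa\le1+b_0+(3b_0+2)\,o(1)$, that is,

$$b_0\ge|\nu|-o(1). \tag{A.12}$$

It remains to evaluate (4.4) with $r_0=r_h$. On $0\le\zeta\le a_0$, (A.11) gives $\lambda=a_0(1+o(1))$ and $b=\zeta+o(a_0)$. The radius $R$ at which $X=2$ is where $\lambda=7b$, so it lies at $\zeta=a_0(\frac17+o(1))$. There $R^2=2b\to\infty$, and $\delta\to0$ by (A.10). Moreover

$$\frac1N=(r^2)'=\frac{r^2}3\Big(\frac{a'}a+\frac{2b'}b\Big)\ge b'W,$$

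so $NW\le1+o(1)$ at $R$. The horizon term in (4.4) equals $\frac23q\,(1+o(1))$, and $q\ge a_0b_0$. Hence

$$E\ge a_0\Big[\tfrac23b_0\,(1-o(1))-\tfrac13|\nu|-o(1)\Big].$$

By (A.12) the right side tends to $+\infty$, a contradiction. ∎

## Appendix B. Field dynamics

### B.1. Formation of a trapped sphere

We prove Theorem 3(ii), using the homogeneous region as in [2,3]. Let $H^2=-V(\phi_0)/6$. The domain of dependence of the core has the metric

$$ds^2=H^{-2}\big[-dT^2+s(T)^2(d\chi^2+\sinh^2\!\chi\,d\Omega_3^2)\big].$$

Initially $s=1$, $\dot s=0$, and the core extends to $\sinh\chi_0=HR_0$. With $\varphi=\phi-\phi_0$, $\hat V=V/H^2$ and $\rho=\frac12\dot\varphi^2+\hat V$,

$$\dot s^2=1+\tfrac16s^2\rho,\qquad \frac{\ddot s}s=\tfrac16\big(\hat V-\tfrac32\dot\varphi^2\big),\qquad \frac{d(s^4\dot\varphi)}{dT}=-s^4\hat V_\varphi,\qquad \dot\rho=-4\dot\varphi^2\frac{\dot s}s .$$

As $\phi_0\to\infty$, $\hat V\to-6e^{2\varphi/\sqrt3}$. Consider this limiting system. The function $s$ is strictly concave and $s^4\dot\varphi$ increases. So after any positive time, $\dot s\le-c$ and $\dot\varphi\ge c/s^4$.

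As long as $\rho\le0$, the last equation gives $\int\dot\varphi^2|\dot s|\,dT/s\le\frac32$. This keeps $s$ away from zero and $\varphi$ bounded, so the solution continues. That cannot go on forever, since $\dot s\le-c$. Hence $\rho>0$, and so $\dot s<-1$, at some time $T_1$ with $s(T_1)>0$.

By continuous dependence, there are constants such that for all large $\phi_0$

$$\dot s(T_1)\le-1-c_1,\qquad s(T_1)\ge c_1,\qquad \int_0^{T_1}dT/s<c_2 .$$

The sphere at $T=T_1$, $\chi=\chi_0-c_2$ lies in the domain of dependence of the core. Its outgoing expansion has the sign of $\dot s\sinh\chi+\cosh\chi$, which is negative because $\chi_0\to\infty$. Its radius is $H^{-1}s\sinh\chi>\frac12c_1e^{-c_2}R_0$. ∎

### B.2. Null coordinates

Along ingoing rays from the boundary, $r$ is strictly decreasing. We can therefore write

$$ds^2=-N^2f\,dv^2+2N\,dv\,dr+r^2d\Omega_3^2 ,$$

with $N\to1$ at infinity. Let

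$$F=Nf,\qquad D=\partial_v+\tfrac12F\partial_r,\qquad p=Dx,\qquad u=r^{-1/2}\partial_rx .$$

The operator $D$ differentiates along outgoing rays. The Einstein equations give

$$\partial_r\ln N=r^2u^2,\qquad \partial_r(r^2F)=NrG, \tag{B.1}$$

$$D(r^2f)=\tfrac12rGF-2r^3p^2/N. \tag{B.2}$$

The scalar equation can be written in either of the forms

$$\partial_r(r^{3/2}p)=-\tfrac34rFu-\tfrac23Nr^{-1/2}\lambda, \tag{B.3}$$

$$Du+\frac{NG}{2r}\,u=-\tfrac32r^{-3/2}p-\tfrac23Nr^{-5/2}\lambda. \tag{B.4}$$

From (B.1) and (B.2),

$$\partial_v(r^2f)=-2r^3\,\partial_vx\,\big(\partial_vx/N+f\partial_rx\big).$$

With (2.6), both this and $\partial_v(r^2S^2)$ equal $\frac29(2\lambda-\kappa)\,\partial_v\gamma+o(1)$ at large $r$. So $E$ is conserved.

### B.3. Late times

We prove Theorem 4. The main tool is the red-shift effect, which controls transverse derivatives near a horizon [18].

By (B.2), an outgoing ray on which $f$ is once negative never reaches the boundary. Thus $f\ge0$ for $r\ge r_H$, and $dr_H/dv=F/2\ge0$. An outgoing ray in this region, followed to the past, stays in the region and reaches $v=v_0$ without its radius increasing.

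**The horizon stays finite.** Apply the Lemma on a ray of constant $v$, with $R=r_H$ assumed large. Part (ii) gives

$$E\ge R^2NS^2-R^2F+\tfrac12I-C .$$

If $F\le\epsilon R^2$, then $I\le2\epsilon R^4+C$. For small $\epsilon$, part (i) then gives $N\ge c$, with $c$ independent of $\epsilon$. This makes $E\ge(\frac14c-\epsilon)R^4-C$, which is impossible for large $R$.

So $dr_H/dv\ge\frac12\epsilon r_H^2$ once $r_H$ is large, and the horizon would then reach infinity in finite time. Hence $r_H$ increases to a finite limit $r_\infty$.

**Uniform bounds.** Fix any $R>r_\infty$. Integrating (B.2) along outgoing rays in $r\le R$, where $G$ is bounded, gives

$$f\le C,\qquad \int(p/N)^2\,d\tau\le C,\qquad d\tau=N\,dv. \tag{B.5}$$

Here and below $C$ may depend on $R$, but not on time. Taking $R\ge R_*$, part (ii) of the Lemma now bounds $I$ uniformly in $v$, so part (iii) applies to the rays of constant $v$.

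In terms of $\tau$, (B.4) is a damped equation with rate $G/2r\ge1/R$ and source $O(1+|p|/N)$. By (B.5) and Cauchy-Schwarz, $|u|\le C$ for $r\le R$. Since $N\ge\frac12$ outside a fixed radius, (B.1) gives $N\ge c>0$ throughout the exterior. We may therefore reparametrize $v$ so that $N=1$ on the horizon. Equations (B.1)–(B.4) keep their form, and $v$ still runs to infinity.

On the horizon, $\int p^2dv$ and $\int F\,dv$ are finite. By (B.2), $r^2f$ converges there, and its limit must be zero. Also $dx/dv=p$ on the horizon. We can thus choose $v_j\to\infty$ such that the horizon value of $x$ tends to a constant $x_\infty$, uniformly on $|v-v_j|\le T$ for each fixed $T$.

**Convergence to a static solution.** Let bars denote the static solution with horizon radius $r_\infty$, horizon value $x_\infty$, and $\bar N(r_\infty)=1$. Extend it smoothly a little way inside its horizon. Any errors from this extension vanish as $r_H\to r_\infty$. Define

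$$\omega(R)=\sup_T\ \limsup_{j\to\infty}\ \sup\big\{|u-\bar u|:\ |v-v_j|\le T,\ r_H\le r\le R\big\},\qquad \Omega(R)=\int_{r_\infty}^R\omega\,dr .$$

The function $\omega$ is nondecreasing and locally bounded.

Integrate $\partial_rx=r^{1/2}u$, (B.1) and (B.3) outward from the horizon. On $|v-v_j|\le T$ and $r\le R$ this gives

$$|x-\bar x|+|N-\bar N|+|F-\bar F|\le C\Omega(R)+o(1),$$

$$|p-\bar p|\le C\Omega(R)+|p_H|+o(1).$$

Here $p_H(v)$ is the horizon value of $p$, which tends to zero in $L^2$ on these intervals.

Subtract the static version of (B.4), using $D\bar u=\frac12F\partial_r\bar u$. We get

$$D(u-\bar u)+\frac{NG}{2r}(u-\bar u)=O\big(\Omega(R)+|p_H|\big)+o(1).$$

Integrate this backward along an outgoing ray for a time $T'$. The ray stays in $r\le R$ and in $|v-v_j|\le T+T'$, and the damping rate is at least $1/R$. Therefore

$$\omega(R)\le Ce^{-T'/R}+C\,\Omega(R),$$

with $C$ independent of $T$ and $T'$ and locally bounded in $R$. Letting $T'\to\infty$ and applying Grönwall's inequality gives $\omega\equiv0$.

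So on the rays $v=v_j$ we have $x\to\bar x$ in $C^1_{\rm loc}$ and $f\to\bar f$. By part (iii) of the Lemma, the static black hole has source $\alpha$ and energy at most $E$. ∎
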